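\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rM}{\mathrm{M}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
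\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separable subalgebras of uniform Roe algebras]{Separable subalgebras distinguish uniform Roe algebras from quasi-local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what an embedding of a separable \cstar-algebra into $\cstu(Y)$ says about the large scale geometry of $Y$. We construct a connected graph $X$ of bounded degree and a finitely generated \cstar-subalgebra of the quasi-local algebra $\cstql(X)$ which does not embed into $\cstu(X)$. Ozawa had distinguished uniform Roe algebras from quasi-local algebras by means of the nonseparable algebra $\prod_n\rM_n$. Our result is quantitative: the exponent of volume growth needed for an embedding can almost double when quasi-local algebras are replaced by uniform Roe algebras. We also find a finitely generated subalgebra of a uniform Roe algebra which does not embed into the quasi-local algebra of any lacunary hyperbolic group. No hypothesis is imposed on the embeddings.
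\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

Two \cstar-algebras of operators on $\ell_2(X)$ record the large scale geometry of a uniformly locally finite metric space $X$. The \emph{uniform Roe algebra} $\cstu(X)$ consists of the norm limits of operators with finite propagation. The \emph{quasi-local algebra} $\cstql(X)\supset\cstu(X)$ consists of the operators whose corners between distant sets are small (see Section \ref{SecPrelim} for definitions). Both go back to the work of J. Roe on index theory \cite{Roe}. Isomorphisms of uniform Roe algebras are by now well understood: they force the spaces to be coarsely equivalent \cite{BBFKVW}, and even bijectively so \cite{Vig}.

This paper is about embeddings. B. M. Braga, I. Farah and A. Vignati gave conditions under which an embedding $\cstu(X)\to\cstu(Y)$ makes $X$ inherit geometric properties of $Y$ \cite{BFV}. Braga then asked when an embedding restricts the geometry of its codomain, and showed that embeddings with ``large range'' do so by producing coarse quotient maps \cite{Bra}. In these works the domain contains a copy of $\ell_\infty$, and this is heavily used. It allows a Baire category argument which approximates infinitely many operators at once by operators of one fixed propagation \cite[Lemma 4.9]{BF}. The same kind of uniformity lies behind the results on embeddings of von Neumann algebras in \cite{BBFVW}, and behind the theorem of N. Ozawa that $\prod_n\rM_n$ embeds into no $\cstu(X)$, although it embeds into $\cstql(X)$ whenever $X$ contains expanders \cite{Oza}. Ozawa's theorem gave the first spaces with $\cstu(X)\neq\cstql(X)$; see \cite{FLZ} for the relation of this inequality with property A.

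We are interested in what remains when the domain is \emph{separable}, so that this uniformity is lost. The known results point to great flexibility. Every separable exact \cstar-algebra embeds into $\mathcal O_2$ \cite{KP}, and hence into the uniform Roe algebra of a nonabelian free group. H. Nishikawa recently proved that every separable quasidiagonal \cstar-algebra embeds into some uniform Roe algebra \cite[Theorem C]{Nis}.\footnote{This is stated in \cite{Nis} for the largest uniformly locally finite coarse structure on $\N$. A separable subalgebra involves only countably many entourages, so it lies in the uniform Roe algebra of a uniformly locally finite metric.} In particular, this holds for all separable subalgebras of $\prod_n\rM_n$. Nishikawa also found a graph of bounded degree whose quasi-local algebra contains every separable \cstar-algebra, and left open whether every separable \cstar-algebra embeds into a uniform Roe algebra. To our knowledge, no space was known for which $\cstu(X)$ and $\cstql(X)$ have different separable subalgebras up to isomorphism. Our main result provides one.

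\begin{theorem}\label{ThmMain}
There are a connected graph $X$ of bounded degree and a finitely generated \cstar-algebra which embeds into $\cstql(X)$ but does not embed into $\cstu(X)$.
\end{theorem}

Throughout, an \emph{embedding} is any injective $*$-homomorphism. It need not be unital, nor send compact operators to compact operators.

Theorem \ref{ThmMain} follows from a quantitative statement. Given a base point $y_0\in Y$, write $\Vol_Y(r)=|B(y_0,r)|$. The estimates below do not depend on the base point.\footnote{Notice that no supremum over $y_0$ is taken. A graph can contain expanders while $\Vol_Y$ grows polynomially.}

\begin{theorem}\label{ThmGrowth}
For every real $\alpha\geq 2$ there is a finitely generated \cstar-algebra $A$ with the following properties, where $Y$ is an arbitrary uniformly locally finite metric space.
\begin{enumerate}
\item\label{ItemG1} $A$ embeds into $\cstql(X)$ for a connected graph $X$ of bounded degree with $\Vol_X(r)=r^{\alpha+1+o(1)}$.
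\item\label{ItemG2} If $A$ embeds into $\cstql(Y)$, then $\Vol_Y(r)\geq r^{\alpha+1-o(1)}$.
\item\label{ItemG3} If $A$ embeds into $\cstu(Y)$, then $\Vol_Y(r)\geq r^{2\alpha+1-o(1)}$.
\end{enumerate}
\end{theorem}

Our method gives more than bounds on the volume. The next result shows that finitely many operators can force the codomain to behave like an expander at every scale. The \emph{$R$-components} of a set $\Omega\subset Y$ are the classes of the equivalence relation on $\Omega$ generated by $d(x,y)\leq R$.

\begin{theorem}\label{ThmScales}
There are a connected graph $Z$ of bounded degree and a finitely generated \cstar-subalgebra $B\subset\cstu(Z)$ with the following property. If $Y$ is uniformly locally finite, $y_0\in Y$, and $B$ embeds into $\cstql(Y)$, then there are $R\in\N$ and $\eta>0$ so that, for each $n\geq1$, the ball $B(y_0,Rn)$ carries a probability measure for which every set of measure at least $1-\eta$ has an $R$-component with at least $2^n$ points.
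\end{theorem}

This is an exponential failure of the metric sparsification property of \cite{CTWY}. Recall that a finitely generated group is \emph{lacunary hyperbolic} if one of its asymptotic cones is an $\mathbb R$-tree \cite{OOS}.

\begin{corollary}\label{CorLacunary}
The algebra $B$ of Theorem \ref{ThmScales} embeds into neither $\cstu(Y)$ nor $\cstql(Y)$ if
\begin{enumerate}
\item $Y$ is uniformly locally finite and $\liminf_{r\to\infty} r^{-1}\log\Vol_Y(r)=0$, or
\item $Y$ is a lacunary hyperbolic group.
\end{enumerate}
\end{corollary}

Both classes include spaces containing expanders (for groups, see \cite{Gru,Osa}). So a quasi-local algebra can contain $\prod_n\rM_n$ and still miss a finitely generated \cstar-algebra. Also, a graph whose quasi-local algebra contains all separable \cstar-algebras must have exponential volume growth.

We now describe what replaces the Baire category argument. Our algebras act on a sum $\bigoplus_nE_n$ of inequivalent finite dimensional representations of $\mathrm{SL}_3(\Z)$, and finitely many isometries carry each $E_n$ into $E_{n+1}$. Given an embedding, we follow a copy of $E_n$ through $\ell_2(Y)$ as $n$ grows. Each step is only approximately local, so the errors would normally add up. However, property (T) corrects the error at every step. Hence one fixed precision suffices, and a copy of $E_n$ is found within distance $O(n)$ of the base point. If the codomain is a uniform Roe algebra, these copies can moreover be computed from about $\Vol_Y(Cn)\log\Vol_Y(Cn)$ bits. One further generator, a random block diagonal unitary, takes about $\sum_{j\leq n}(\dim E_j)^2$ bits to describe, and this gives Theorem \ref{ThmGrowth}\eqref{ItemG3}.

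Several ingredients are borrowed. Property (T) and metric entropy were used as obstructions to the approximation of operators by D. Voiculescu \cite{Voi} and S. Szarek \cite{Sza}, respectively. Testing an operator tuple against conjugate matrix tuples is central in the work of G. Pisier on quantum expanders \cite{Pis}. Following a sequence of gapped subspaces with large consecutive overlaps is familiar from adiabatic state generation \cite{AT}. The proof of Theorem \ref{ThmGrowth}\eqref{ItemG1} adapts the constructions of \cite{Oza,Nis}. The new part is the use of these ideas to locate the range of an arbitrary embedding.

Our results do not answer Nishikawa's question, since the counting argument needs a bound on the volume of the codomain. Section \ref{SecQuestions} explains what is missing.

\section{Preliminaries}\label{SecPrelim}

\subsection{Uniform Roe algebras and quasi-local algebras}
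We write $\cB(H)$ and $\cK(H)$ for the bounded and the compact operators on a Hilbert space $H$. Let $(Y,d)$ be a metric space, with closed balls $B(y,r)$. It is \emph{uniformly locally finite} (\emph{u.l.f.}) if $\sup_y|B(y,r)|<\infty$ for every $r>0$. Connected graphs carry their path metrics and finitely generated groups carry word metrics. For $F\subset Y$, the projection of $\ell_2(Y)$ onto $\ell_2(F)$ is denoted by $\chi_F$. Sets $F,F'\subset Y$ are \emph{$R$-apart} if $d(y,y')>R$ for all $y\in F$ and $y'\in F'$.

An operator $a\in\cB(\ell_2(Y))$ has \emph{propagation at most $R$} if $\chi_Fa\chi_{F'}=0$ whenever $F$ and $F'$ are $R$-apart. It is \emph{$(\eps,R)$-quasi-local} if $\|\chi_Fa\chi_{F'}\|\leq\eps$ for all such $F$ and $F'$. The algebra $\cstu(Y)$ is the norm closure of the operators with finite propagation. The algebra $\cstql(Y)$ consists of the operators which, for each $\eps>0$, are $(\eps,R)$-quasi-local for some $R$. Both are \cstar-algebras, and
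\[\cK(\ell_2(Y))\subset\cstu(Y)\subset\cstql(Y).\]

\subsection{Hilbert--Schmidt operators}
Let $E$ and $L$ be Hilbert spaces, with $E$ finite dimensional. We denote by $\HS(E,L)$ the space of operators $E\to L$ with the Hilbert--Schmidt norm $\|\cdot\|_2$. The trace norm is denoted by $\|\cdot\|_1$. Neither norm is normalized. Under the identification $\HS(E,L)=L\otimes\overline E$, the map $T\mapsto aTb^*$ becomes $a\otimes\overline b$. We say that $T\in\HS(E,\ell_2(Y))$ is \emph{supported in $F$} if $\chi_FT=T$.

\subsection{Some classical results}
Let $\Gamma=\mathrm{SL}_3(\Z)$. This group has property (T) (see \cite{BHV}). Taking a high convolution power of a lazy simple random walk on $\Gamma$, one gets the following form of this fact.

\begin{theorem}[Kazhdan]\label{ThmKazhdan}
For each $\eps>0$ there are $g_1,\ldots,g_m\in\Gamma$, with repetitions allowed, so that
\[\Big\|\frac1m\sum_{i=1}^m\rho(g_i)-P_\rho\Big\|\leq\eps\]
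for every unitary representation $\rho$ of $\Gamma$, where $P_\rho$ is the projection onto the invariant vectors.
\end{theorem}

We also need two estimates on random matrices.

\begin{theorem}[Theorem II.13 of \cite{DS}]\label{ThmGauss}
Let $G$ be a $k\times d$ matrix with independent standard real Gaussian entries, and let $t>0$. The event $\|G\|>\sqrt k+\sqrt d+t$ has probability at most $e^{-t^2/2}$. If $k\geq d$, so does the event that the least singular value of $G$ is smaller than $\sqrt k-\sqrt d-t$.
\end{theorem}

\begin{lemma}\label{LemmaSmallBall}
If $d\geq6$ and $M\in\rM_d$, then $\{w\in\mathrm U(d)\mid\|w-M\|_1\leq d/4\}$ has Haar measure at most $e^{-d^2/144}$.
\end{lemma}

\begin{proof}
We can assume that the set contains some $w_0$. Then all its elements satisfy $f(w)\geq d/2$, where $f(w)=\operatorname{Re}\Tr(w_0^*w)$. The function $f$ has mean zero and is $\sqrt d$-Lipschitz for $\|\cdot\|_2$. By \cite[Theorem 5.17]{Mec}, a $K$-Lipschitz function on $\mathrm U(d)$ exceeds its mean by $t$ or more with probability at most $\exp(-(d-2)t^2/(24K^2))$. This gives the bound $e^{-(d-2)d/96}\leq e^{-d^2/144}$.
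\end{proof}

\section{A family of finitely generated \cstar-algebras}\label{SecAlgebras}

In this section, we define our algebras and prove the lemma which stops errors from accumulating (Lemma \ref{LemmaStep}).

Call a sequence of primes $p_0<p_1<\ldots$ \emph{admissible} if $\sup_np_{n+1}/p_n<\infty$. Fix such a sequence and put
\[d_n=p_n^2+p_n,\quad \lambda_n=\sqrt{d_n/d_{n+1}},\quad \lambda=\inf_n\lambda_n>0,\quad\text{and}\quad \eps=\lambda/800.\]
Fix $g_1,\ldots,g_m\in\Gamma$ as in Theorem \ref{ThmKazhdan} for this $\eps$. This notation is kept for the rest of the paper.

Let $Z_n$ be the projective plane over the field with $p_n$ elements, so $|Z_n|=d_n+1$. Let $E_n\subset\ell_2(Z_n)$ be the space of functions with sum zero. As $\Gamma$ acts $2$-transitively on $Z_n$, its representation $\pi_n$ on $E_n$ is irreducible. These representations have distinct dimensions $d_n\geq 6$, so they are pairwise inequivalent. Fix injections $\iota_n:Z_n\to Z_{n+1}$. Extension by zero along $\iota_n$ is an isometry $v_n:E_n\to E_{n+1}$. Let
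\[H=\bigoplus_{n\geq0}E_n\quad\text{and}\quad\pi=\bigoplus_{n\geq0}\pi_n,\]
let $P_n$ be the projection of $H$ onto $E_n$, and let $v\in\cB(H)$ be the isometry which equals $v_n$ on each $E_n$. For $i\leq m$, put
\[x_i=\pi(g_i)v\quad\text{and}\quad x_{i,n}=\pi_{n+1}(g_i)v_n:E_n\to E_{n+1}.\]

\begin{definition}\label{DefiAw}
Let $w=(w_n)_n\in\prod_n\mathrm U(E_n)$, viewed as a block diagonal unitary on $H$. We denote by $A_w$ the \cstar-subalgebra of $\cB(H)$ generated by $x_1,\ldots,x_m$, $w$ and $\cK(H)$.
\end{definition}

As $\cK(H)$ is finitely generated, so is $A_w$. Notice that the operators $x_i$ do not depend on $w$.

Let $\Phi:A_w\to\cB(L)$ be an embedding. Since $\cK(H)$ is an ideal of $A_w$, we can write
\[L=(H\otimes L_1)\oplus L_0\quad\text{and}\quad\Phi(a)=(a\otimes1)\oplus\Phi_0(a),\]
where $\Phi_0$ vanishes on $\cK(H)$. As $\Phi$ is injective, $L_1\neq0$. For $\zeta\in L_1$, define $J_{n,\zeta}\in\HS(E_n,L)$ by
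\[J_{n,\zeta}\,\xi=d_n^{-1/2}\,\xi\otimes\zeta.\]
The map $\zeta\mapsto J_{n,\zeta}$ is a linear isometry. Let
\[W_n:\HS(E_n,L)\to\HS(E_{n+1},L)\]
be the partial isometry which sends each $J_{n,\zeta}$ to $J_{n+1,\zeta}$ and vanishes on the orthogonal complement of those vectors. If $\|\zeta\|=1$, then $J_{n,\zeta}$ has operator norm $d_n^{-1/2}$. Therefore
\begin{equation}\label{EqRank}
\|W_nT\|_2=\sup_{\|\zeta\|=1}|\langle T,J_{n,\zeta}\rangle|\leq\frac{\|T\|_1}{\sqrt{d_n}}\leq\sqrt{\frac{\rank(T)}{d_n}}\,\|T\|_2
\end{equation}
for all $T\in\HS(E_n,L)$. Finally, define a contraction $\Lambda_n:\HS(E_n,L)\to\HS(E_{n+1},L)$ by
\[\Lambda_nT=\frac1m\sum_{i=1}^m\Phi(x_i)\,T\,x_{i,n}^*.\]
The operators acting on the left of $T$ are the same for all $n$. Those acting on the right depend on $n$, but, when $L=\ell_2(Y)$, they do not enlarge supports.

\begin{lemma}\label{LemmaGap}
We have $\|\Lambda_n-\lambda_nW_n\|\leq\eps$ for all $n\geq0$.
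\end{lemma}

\begin{proof}
Assume first that $\Phi$ is the inclusion $A_w\subset\cB(H)$, and write $J_n$ for $d_n^{-1/2}$ times the inclusion $E_n\to H$. Let $\rho$ be the representation of $\Gamma$ on $\HS(E_{n+1},H)$ given by $\rho(g)S=\pi(g)S\pi_{n+1}(g)^*$. By Schur's lemma, $P_\rho$ is the projection onto $\C J_{n+1}$. We have
\[\Lambda_nT=\frac1m\sum_{i=1}^m\rho(g_i)(vTv_n^*).\]
Moreover, $v^*J_{n+1}v_n=\lambda_nJ_n$, so
\[P_\rho(vTv_n^*)=\langle T,v^*J_{n+1}v_n\rangle J_{n+1}=\lambda_n\langle T,J_n\rangle J_{n+1}=\lambda_nW_nT.\]
The estimate now follows from Theorem \ref{ThmKazhdan}.

In other words, we have shown that
\[\Big\|\frac1m\sum_{i=1}^mx_i\otimes\overline{x_{i,n}}-\lambda_nk_n\Big\|\leq\eps,\]
where $k_n\in\cK(H)\otimes\cB(\overline{E_n},\overline{E_{n+1}})$ is the rank one operator $\langle\cdot,J_n\rangle J_{n+1}$. This is a bound on the norm of a rectangular matrix over $A_w$. An arbitrary embedding $\Phi$ is completely contractive, and $\Phi\otimes\mathrm{id}$ sends this matrix to $\Lambda_n-\lambda_nW_n$. So we are done.
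\end{proof}

\begin{definition}\label{DefiProbe}
An element $T\in\HS(E_n,L)$ is a \emph{probe of level $n$} if $\|T\|_2=1$ and $\|T-J_{n,\zeta}\|_2\leq1/100$ for some unit vector $\zeta\in L_1$.
\end{definition}

\begin{lemma}\label{LemmaStep}
Let $T$ be a probe of level $n$, and let $U\in\HS(E_{n+1},L)$ satisfy $\|U-\Lambda_nT\|_2\leq\eps$. Then $\|U\|_2\geq0.98\lambda_n$, and $U/\|U\|_2$ is a probe of level $n+1$.
\end{lemma}

\begin{proof}
Let $S=\lambda_nW_nT$. Then $\|S\|_2\geq0.99\lambda_n$, and $S/\|S\|_2=J_{n+1,\zeta}$ for a unit vector $\zeta$. By Lemma \ref{LemmaGap}, $\|U-S\|_2\leq2\eps\leq\lambda_n/400$. This gives the first assertion, and also
\[\Big\|\frac{U}{\|U\|_2}-\frac{S}{\|S\|_2}\Big\|_2\leq\frac{2\|U-S\|_2}{\|S\|_2}\leq\frac{2}{396}<\frac1{100}.\qedhere\]
\end{proof}

Notice that the vector $\zeta$ is allowed to change at each application of Lemma \ref{LemmaStep}. We make no attempt to follow a fixed copy of $H$.

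\section{Embeddings and geometry preservation}\label{SecGeometry}

We now apply Lemma \ref{LemmaStep} to embeddings into quasi-local algebras. Theorem \ref{ThmScales} and Corollary \ref{CorLacunary} are proven in this section.

\begin{proposition}\label{PropQL}
Let $Y$ be a u.l.f. metric space, $y_0\in Y$, and suppose that $A_w$ embeds into $\cstql(Y)$ for some $w$. Then there are $r_0,R\in\N$ so that the balls $F_n=B(y_0,r_0+nR)$ satisfy the following for all $n\geq0$.
\begin{enumerate}
\item\label{ItemQL1} $|F_n|\geq\frac12\sum_{j\leq n}d_j$.
\item\label{ItemQL2} There is a probability measure $\mu_n$ on $F_{n+1}$ so that every $\Omega\subset F_{n+1}$ with $\mu_n(\Omega)\geq1-\eps^2/2$ has an $R$-component with at least $d_n/2$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be the embedding, and pick $R$ so that $\Phi(x_1),\ldots,\Phi(x_m)$ are $(\eps,R)$-quasi-local. Truncating and normalizing some $J_{0,\zeta}$, we get $r_0$ and a probe $T_0$ of level $0$ supported in $F_0$. Suppose that $T_n$ is a probe of level $n$ supported in $F_n$, and let $U_n=\chi_{F_{n+1}}\Lambda_nT_n$. As $F_n$ and $Y\setminus F_{n+1}$ are $R$-apart, $\|U_n-\Lambda_nT_n\|_2\leq\eps$. By Lemma \ref{LemmaStep}, $T_{n+1}=U_n/\|U_n\|_2$ is a probe of level $n+1$. It is supported in $F_{n+1}$, and
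\begin{equation}\label{EqOverlap}
\langle\Lambda_nT_n,T_{n+1}\rangle=\|U_n\|_2\geq0.98\lambda_n.
\end{equation}
This defines $T_n$ for all $n$.

\eqref{ItemQL1} Let $j\leq n$ and let $\zeta$ witness that $T_j$ is a probe. As $T_j$ is supported in $F_n$, we have $\|\chi_{F_n}J_{j,\zeta}\|_2\geq0.99$. Since $d_jJ_{j,\zeta}J_{j,\zeta}^*\leq\Phi(P_j)$, it follows that $\Tr(\chi_{F_n}\Phi(P_j))\geq d_j/2$. The projections $\Phi(P_j)$ are pairwise orthogonal, so summing over $j\leq n$ gives the result.

\eqref{ItemQL2} Let
\[\mu_n(F)=\tfrac12\big(\|\chi_FT_n\|_2^2+\|\chi_FT_{n+1}\|_2^2\big),\]
and suppose that $\mu_n(\Omega)\geq1-\eps^2/2$. Then multiplication by $\chi_\Omega$ moves each of $T_n$ and $T_{n+1}$ by at most $\eps$. So, by \eqref{EqOverlap},
\[|\langle\Lambda_n(\chi_\Omega T_n),\chi_\Omega T_{n+1}\rangle|\geq0.98\lambda_n-2\eps.\]
Let $(\Omega_j)_j$ be the $R$-components of $\Omega$, and let $s$ be the largest of their cardinalities. Let $\Omega'$ be the union of a random set of components, each taken independently with probability $1/2$. If $a$ is $(\eps,R)$-quasi-local, then
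\[\Big\|\sum_{j\neq l}\chi_{\Omega_j}a\chi_{\Omega_l}\Big\|=4\big\|\mathbb E[\chi_{\Omega'}a\chi_{\Omega\setminus\Omega'}]\big\|\leq4\eps.\]
Applying this to each $\Phi(x_i)$, we obtain
\[\sum_j|\langle\Lambda_n(\chi_{\Omega_j}T_n),\chi_{\Omega_j}T_{n+1}\rangle|\geq0.98\lambda_n-6\eps.\]
On the other hand, each $\chi_{\Omega_j}T_n$ has rank at most $s$. By Lemma \ref{LemmaGap}, \eqref{EqRank} and the Cauchy--Schwarz inequality, the sum above is at most
\[\big(\lambda_n\sqrt{s/d_n}+\eps\big)\sum_j\|\chi_{\Omega_j}T_n\|_2\|\chi_{\Omega_j}T_{n+1}\|_2\leq\lambda_n\sqrt{s/d_n}+\eps.\]
Hence $\sqrt{s/d_n}\geq0.98-7/800$, and $s\geq d_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmScales}]
By Bertrand's postulate, there are primes $p_n\in(2^n,2^{n+1}]$. They form an admissible sequence, and $d_n/2\geq2^n$. Let $B=A_w$ for this sequence and $w=1$. The required property of $B$ follows from Proposition \ref{PropQL}\eqref{ItemQL2}, with $\eta=\eps^2/2$ and with $r_0+2R$ in place of $R$.

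Let $Z=\bigsqcup_nZ_n$. Join each $z\in Z_n$ to $\iota_n(z)$ and to its images under a fixed finite generating set of $\Gamma$. This makes $Z$ a connected graph of bounded degree. The elements of $\Gamma$ act on $\ell_2(Z)$ with finite propagation, and so does the isometry induced by $\bigsqcup_n\iota_n$. The orthogonal complement of $H$ in $\ell_2(Z)$ is the space of $\Gamma$-invariant vectors. So the projection onto $H$ belongs to $\cstu(Z)$ by Theorem \ref{ThmKazhdan}. Therefore, extending operators on $H$ by zero, we get $B\subset\cstu(Z)$.
\end{proof}

For Corollary \ref{CorLacunary}, we need to cut hyperbolic balls into small pieces. Given a base point $o$ in a graph, write $|x|=d(o,x)$ and $(x|y)=(|x|+|y|-d(x,y))/2$. We say that a ball $F=B(o,r)$ is \emph{$\delta$-hyperbolic} if
\[(x|z)\geq\min\{(x|y),(y|z)\}-\delta\ \text{ for all }\ x,y,z\in F.\]
The proof of the next lemma uses the random partitions of \cite{CKR}.

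\begin{lemma}\label{LemmaHyp}
Given $k,R\in\N$ and $\eta>0$, there is $C>0$ with the following property. Let $\delta\geq1$, let $F=B(o,r)$ be a $\delta$-hyperbolic ball in a connected graph with degrees at most $k$, and let $\mu$ be a probability measure on $F$. Then there is $\Omega\subset F$ with $\mu(\Omega)\geq1-\eta$ whose $R$-components have at most $e^{C\delta}$ points.
\end{lemma}

\begin{proof}
Let $M=\lceil(1+4\delta\log(k+1))/\eta\rceil$ and $K=2RM$. For each $z\in F$, fix a geodesic from $o$ to $z$. Given an integer $h\leq|z|$, let $z[h]$ be its vertex at distance $h^+=\max\{h,0\}$ from $o$. Choose, independently and uniformly at random, a residue class modulo $K$, a number $t\in\{R,3R,\ldots,(2M-1)R\}$, and a linear order on $F$. For $x\in F$, let $h(x)$ be the element of the chosen class in $(|x|-2K,|x|-K]$. For $0\leq s\leq K$, put
\[Q_s(x)=\big\{z[h(x)]\mid z\in F,\ d(x,z)\leq s\big\}.\]
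If $d(x,z)\leq K$ and $h=h(x)$, then $(x|z)\geq h^+$. Using hyperbolicity twice, we get $(x[h]\,|\,z[h])\geq h^+-2\delta$, i.e., $d(x[h],z[h])\leq4\delta$. Hence $1\leq|Q_s(x)|\leq(k+1)^{4\delta}$.

Label each $x\in F$ by the least element of $Q_t(x)$. Let $\Omega$ be the set of those $x\in F$ for which the label is constant on $B(x,R)\cap F$. Fix $x\in F$. The function $h$ fails to be constant on $B(x,R)\cap F$ with probability at most $2R/K=1/M$. If it is constant there, then
\[Q_{t-R}(x)\subset Q_t(x')\subset Q_{t+R}(x)\ \text{ for all }\ x'\in B(x,R)\cap F.\]
In this case, $x\in\Omega$ unless the least element of $Q_{t+R}(x)$ is outside $Q_{t-R}(x)$. Given the residue class and $t$, the latter event has probability
\[1-\frac{|Q_{t-R}(x)|}{|Q_{t+R}(x)|}\leq\log|Q_{t+R}(x)|-\log|Q_{t-R}(x)|.\]
The average of the right hand side over $t$ telescopes, and it is at most $4\delta\log(k+1)/M$. So $x\notin\Omega$ with probability at most $\eta$, and some outcome satisfies $\mu(\Omega)\geq1-\eta$.

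The label is constant on each $R$-component of $\Omega$, and every point is within distance $4K$ of its label. So each $R$-component has at most $(k+1)^{4K}$ points. As $K\leq C'\delta$ for some $C'=C'(k,R,\eta)$, we are done.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLacunary}]
Suppose that $B$ embeds into $\cstql(Y)$, and let $R$ and $\eta$ be given by Theorem \ref{ThmScales}. Then $\Vol_Y(Rn)\geq2^n$ for all $n\geq1$, which rules out the first case.

Let $Y$ be a lacunary hyperbolic group, with $y_0$ its identity. Some asymptotic cone of $Y$ is $0$-hyperbolic. Passing to a subsequence of its scaling sequence, we get $r_j\to\infty$ and $\delta_j\geq1$, with $\delta_j=o(r_j)$, so that $B(y_0,r_j)$ is $\delta_j$-hyperbolic. Apply Lemma \ref{LemmaHyp} to the measure given by Theorem \ref{ThmScales} for $n=\lfloor r_j/R\rfloor$. This gives $2^{\lfloor r_j/R\rfloor}\leq e^{C\delta_j}$ for all large $j$, a contradiction.
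\end{proof}

\section{Embeddings into uniform Roe algebras}\label{SecRoe}

An operator with finite propagation has boundedly many nonzero entries in each column. In this section, we use this to replace $d_j$ by $d_j^2$ in Proposition \ref{PropQL}\eqref{ItemQL1}, up to a logarithm. We keep an admissible sequence fixed, and give $\prod_n\mathrm U(E_n)$ its Haar measure.

\begin{theorem}\label{ThmRoe}
Almost every $w\in\prod_n\mathrm U(E_n)$ has the following property. If $Y$ is a u.l.f. metric space and $A_w$ embeds into $\cstu(Y)$, then there is $C>0$ so that
\[\Vol_Y(Cn)\log\Vol_Y(Cn)\geq\frac1C\sum_{j\leq n}d_j^2\]
for all large $n$.
\end{theorem}

We start by defining the finite objects to be counted. Fix an orthonormal basis of $E_0$. For $k\geq1$, let
\[D_k=\big\{(s+t\sqrt{-1})/k\mid s,t\in\Z,\ |s|,|t|\leq2k\big\}.\]

\begin{definition}\label{DefiDatum}
A \emph{$k$-datum} on a set $F$ is a tuple $(a_1,\ldots,a_m,b,U)$, with $a_1,\ldots,a_m,b\in\cB(\ell_2(F))$ and $U\in\HS(E_0,\ell_2(F))$, so that each of these matrices has all its entries in $D_k$ and at most $k$ nonzero entries in each column. Given a $k$-datum, define recursively
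\[U_0=U,\quad T_j=\frac{U_j}{\|U_j\|_2},\quad\text{and}\quad U_{j+1}=\frac1m\sum_{i=1}^ma_iT_jx_{i,j}^*,\]
with $T_j=0$ if $U_j=0$. The datum \emph{describes $w$ up to $n$} if
\[\|d_jT_j^*bT_j-w_j\|_1\leq d_j/4\ \text{ for all }\ j\leq n.\]
\end{definition}

Notice that the matrices $d_jT_j^*bT_j$ are determined by the datum alone.

\begin{lemma}\label{LemmaDescribe}
Let $Y$ be a u.l.f. metric space, $y_0\in Y$, and let $\Phi:A_w\to\cstu(Y)$ be an embedding. There are $k,r_0,R\in\N$ so that, for every $n$, some $k$-datum on $B(y_0,r_0+nR)$ describes $w$ up to $n$.
\end{lemma}

\begin{proof}
Approximate $\Phi(x_1),\ldots,\Phi(x_m)$ and $\Phi(w)$ within $\eps/2$ by operators with propagation at most $R$. As $Y$ is u.l.f., there is $K$ so that operators with propagation at most $R$ have at most $K$ nonzero entries in each row and column. By the Schur test, the norm of such an operator is at most $K$ times the supremum of the moduli of its entries. So, rounding the nonzero entries to a fine enough grid, we get $k'\in\N$ and operators $a_1,\ldots,a_m,b$ with propagation at most $R$ and entries in $D_{k'}$ so that
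\[\|a_i-\Phi(x_i)\|\leq\eps\ \text{ for all }i\leq m,\quad\text{and}\quad\|b-\Phi(w)\|\leq\eps.\]
Truncating and rounding some $J_{0,\zeta}$ with $\|\zeta\|=1$, we also get $k'',r_0\in\N$ and $U$ supported in $B(y_0,r_0)$, with entries in $D_{k''}$, so that $U/\|U\|_2$ is a probe of level $0$. If $k$ is a large multiple of $k'k''$, then $(a_1,\ldots,a_m,b,U)$ is a $k$-datum on $Y$.

Let $(T_j)_j$ and $(U_j)_j$ be as in Definition \ref{DefiDatum}. Then $\|U_{j+1}-\Lambda_jT_j\|_2\leq\eps$ for all $j$. By Lemma \ref{LemmaStep} and induction, each $T_j$ is a probe of level $j$. Let $\zeta$ witness this for a given $j$. As $d_jJ_{j,\zeta}^*\Phi(w)J_{j,\zeta}=w_j$, we have
\begin{align*}
\|T_j^*bT_j-d_j^{-1}w_j\|_1&\leq\|b-\Phi(w)\|+\|T_j^*\Phi(w)T_j-J_{j,\zeta}^*\Phi(w)J_{j,\zeta}\|_1\\
&\leq\eps+2\|T_j-J_{j,\zeta}\|_2<1/4.
\end{align*}

Fix $n$ and let $F=B(y_0,r_0+nR)$. Since each $a_i$ has propagation at most $R$, all of $T_0,\ldots,T_n$ are supported in $F$. Hence compressing the datum to $\ell_2(F)$ changes neither $T_j$ nor $T_j^*bT_j$ for $j\leq n$. The compressed datum describes $w$ up to $n$.
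\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRoe}]
Let $S_n=\sum_{j\leq n}d_j^2$. A column of a $k$-datum on $\{1,\ldots,N\}$ is specified by $k$ positions and $k$ elements of $D_k$. So there is $C_k>0$ so that, for all $N\geq2$, the number of such data is at most
\[(N|D_k|)^{k((m+1)N+d_0)}\leq e^{C_kN\log N}.\]
By Lemma \ref{LemmaSmallBall} and independence, the set of all $w$ described up to $n$ by one given datum has measure at most $e^{-S_n/144}$.

Let $\mathcal W_{k,n}$ be the set of all $w$ which are described up to $n$ by a $k$-datum on some finite set $F$ with $|F|\geq2$ and $C_k|F|\log|F|\leq S_n/288$. Relabeling $F$ and adding zero rows and columns, we can always take $F=\{1,\ldots,N\}$, where $N$ is the largest allowed cardinality. Hence $\mathcal W_{k,n}$ has measure at most $e^{-S_n/288}$. As $S_n\geq n$, the Borel--Cantelli lemma shows that, for almost every $w$ and for every $k$, we have $w\notin\mathcal W_{k,n}$ for all large $n$.

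Fix such a $w$ and suppose that $A_w$ embeds into $\cstu(Y)$. Let $k$, $r_0$ and $R$ be given by Lemma \ref{LemmaDescribe}. Then $N=\Vol_Y(r_0+nR)$ satisfies $C_kN\log N>S_n/288$ for all large $n$, and the theorem follows.
\end{proof}

\begin{remark}\label{RemarkRobust}
The proof only uses that $\Phi:A_w\to\cB(\ell_2(Y))$ is an embedding for which $\Phi(x_1),\ldots,\Phi(x_m)$ and $\Phi(w)$ are at distance less than $\eps/2$ from $\cstu(Y)$. So, if $Y$ violates the volume bound, then in every faithful representation of $A_w$ on $\ell_2(Y)$ one of these operators is at distance at least $\eps/2$ from $\cstu(Y)$.
\end{remark}

\section{Embeddings into quasi-local algebras}\label{SecTower}

We are left to show that Proposition \ref{PropQL}\eqref{ItemQL1} is essentially sharp for every $w$. Theorems \ref{ThmMain} and \ref{ThmGrowth} are proven in this section. Following \cite{Oza}, we place each $E_n$ inside an expander as a random subspace. The next lemma is standard, and we include its proof for completeness.

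\begin{lemma}\label{LemmaFlat}
If $N\geq16d$, there is an isometry $V:\C^d\to\C^N$ so that
\[\|\chi_FV\|\leq2\sqrt{\frac dN}+7\sqrt{\frac{|F|}N\log\frac{eN}{|F|}}\]
for all nonempty $F\subset\{1,\ldots,N\}$.
\end{lemma}

\begin{proof}
Let $G$ be an $N\times d$ standard real Gaussian matrix, and let $t_k=\sqrt{6k\log(eN/k)}$. By Theorem \ref{ThmGauss}, the probability that $\|\chi_FG\|>\sqrt{|F|}+\sqrt d+t_{|F|}$ for some nonempty $F$ is at most
\[\sum_{k=1}^N\Big(\frac{eN}k\Big)^ke^{-t_k^2/2}\leq\sum_{k\geq1}e^{-2k}<\frac15.\]
The least singular value of $G$ is smaller than $\sqrt N/2$ with probability at most $e^{-N/32}<2/3$. Take $G$ outside both events, and let $V=G(G^*G)^{-1/2}$.
\end{proof}

\begin{proposition}\label{PropTower}
There is a connected graph $X$ of bounded degree, with
\[\Vol_X(n)\leq16\lceil\log(n+3)\rceil\sum_{j\leq n}d_j\ \text{ for all }\ n\geq0,\]
so that $A_w$ embeds into $\cstql(X)$ for every $w$.
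\end{proposition}

\begin{proof}
Let $N_n=16\lceil\log(n+3)\rceil d_n$, and pick $K\in\N$ with $N_n\leq N_{n+1}\leq KN_n$ for all $n$. Let $(X_n)_n$ be an expander sequence with $|X_n|=N_n$ (see \cite{HLW}). Precisely, these graphs are connected, their degrees are uniformly bounded, and there is $h>0$ so that the $1$-neighborhood of any $F\subset X_n$ with $|F|\leq N_n/2$ has at least $(1+h)|F|$ points. Pick surjections $f_n:X_{n+1}\to X_n$ whose fibers have at most $K$ points. Let $X$ be $\bigsqcup_nX_n$ with an additional edge between $x$ and $f_n(x)$ for each $n$ and each $x\in X_{n+1}$. Then $X$ is connected and has bounded degree. For a base point in $X_0$, the ball of radius $n$ is contained in $X_0\cup\ldots\cup X_n$. This gives the volume bound.

\begin{claim}\label{ClaimApart}
For each $\delta>0$ there is $R>0$ so that, if $F,F'\subset X$ are $R$-apart and $|n-n'|\leq1$, then $|F\cap X_n|\leq\delta N_n$ or $|F'\cap X_{n'}|\leq\delta N_{n'}$.
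\end{claim}

\begin{proof}
Suppose that both inequalities fail. Then $F'$ and the $1$-neighborhood of $F$ each contain at least $\delta N_{n'}/K$ points of $X_{n'}$. Pick $t\in\N$ with $(1+h)^t\delta/K>1/2$. The $t$-neighborhoods of these two sets each contain more than half of $X_{n'}$, so they intersect. Hence $R=2t+1$ works.
\end{proof}

Let $V_n:E_n\to\ell_2(X_n)$ be given by Lemma \ref{LemmaFlat}, and let $V=\bigoplus_nV_n:H\to\ell_2(X)$. Fix $\gamma>0$. As $d_n/N_n\to0$, there is $\delta>0$ so that
\begin{equation}\label{EqFlat}
\|\chi_FV_n\|\leq\gamma\ \text{ for all }n\text{ and all }F\subset X_n\text{ with }|F|\leq\delta N_n.
\end{equation}
Indeed, for large $n$ this follows from Lemma \ref{LemmaFlat}, and for the remaining $n$ we can arrange that $\delta N_n<1$. Let $R$ be given by Claim \ref{ClaimApart} for this $\delta$.

Let $a$ be one of $x_1,\ldots,x_m,w$. Then $a=\bigoplus_na_n$ for contractions $a_n:E_n\to E_{n+l}$, where $l\in\{0,1\}$. If $F$ and $F'$ are $R$-apart, Claim \ref{ClaimApart} and \eqref{EqFlat} give
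\[\|\chi_FVaV^*\chi_{F'}\|=\sup_n\|\chi_{F\cap X_{n+l}}V_{n+l}\,a_n\,V_n^*\chi_{F'\cap X_n}\|\leq\gamma.\]
As $\gamma$ was arbitrary, $VaV^*\in\cstql(X)$. Since compact operators are quasi-local, $\Ad(V)$ embeds $A_w$ into $\cstql(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGrowth}]
As $\alpha\geq2$, the integers $k_n=\lfloor(n+1)^{\alpha/2}\rfloor$ are strictly increasing. Let $p_n$ be the $k_n$-th prime. By Chebyshev's estimates, $p_n$ is comparable to $k_n\log(k_n+1)$. So the sequence $(p_n)_n$ is admissible, $d_n=n^{\alpha+o(1)}$, and
\[\sum_{j\leq n}d_j=n^{\alpha+1+o(1)}\quad\text{and}\quad\sum_{j\leq n}d_j^2=n^{2\alpha+1+o(1)}.\]
Let $w$ satisfy the conclusion of Theorem \ref{ThmRoe}, and let $A=A_w$. Then \eqref{ItemG3} follows from Theorem \ref{ThmRoe}, and \eqref{ItemG2} follows from Proposition \ref{PropQL}\eqref{ItemQL1}. Proposition \ref{PropTower} gives an embedding into $\cstql(X)$ with $\Vol_X(r)\leq r^{\alpha+1+o(1)}$. Together with \eqref{ItemG2}, this proves \eqref{ItemG1}.
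\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $A$ and $X$ be given by Theorem \ref{ThmGrowth} for $\alpha=2$. Then $A$ embeds into $\cstql(X)$ and $\Vol_X(r)=r^{3+o(1)}$. An embedding of $A$ into $\cstu(X)$ would imply that $\Vol_X(r)\geq r^{5-o(1)}$.
\end{proof}

\section{Questions}\label{SecQuestions}

The main question left open is the one of Nishikawa.

\begin{problem}[\cite{Nis}]\label{ProbNis}
Does every separable \cstar-algebra embed into the uniform Roe algebra of some u.l.f. metric space?
\end{problem}

The algebras $A_w$ are candidates for a counterexample. Take $p_n\in(2^n,2^{n+1}]$. In the proof of Lemma \ref{LemmaDescribe}, each step multiplies the size of the support of $T_j$ by at most $mk$, whatever the space $Y$ is. We can compress the datum to the union of these supports. So an embedding of $A_w$ into any uniform Roe algebra gives $k$ and $C$ such that, for all $n$, some $k$-datum on at most $d_n^C$ points describes $w$ up to $n$. Counting rules this out for almost every $w$ when $C<2$, but it says nothing when $C>2$. A positive answer to the next problem would answer Problem \ref{ProbNis} negatively.

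\begin{problem}
Let $p_n\in(2^n,2^{n+1}]$. Is there $w$ so that, for all $k$ and $C$, there is $n$ for which no $k$-datum on at most $d_n^C$ points describes $w$ up to $n$?
\end{problem}

The exponent in Theorem \ref{ThmGrowth}\eqref{ItemG2} is optimal, but we have no upper bound to match Theorem \ref{ThmGrowth}\eqref{ItemG3}.

\begin{problem}
Does the algebra $A$ constructed for Theorem \ref{ThmGrowth} embed into $\cstu(Y)$ for some u.l.f. metric space $Y$ for which $\Vol_Y$ grows polynomially?
\end{problem}

Finally, the graph in Theorem \ref{ThmMain} is far from homogeneous, and the proof relies on the slow growth of the balls around one point. A group of subexponential growth has property A, so a different argument would be needed for groups.

\begin{problem}
Is there a finitely generated group $G$ and a separable \cstar-subalgebra of $\cstql(G)$ which does not embed into $\cstu(G)$?
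\end{problem}

\end{document}
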